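# Global regularity for 2D generalized MHD below the critical dissipation, via the magnetic potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the incompressible MHD equations on $\mathbb R^2$ with viscosity $(-\Delta)^{\alpha}\log^{-p}(e-\Delta)$ and resistivity $(-\Delta)^{\beta}\log^{-q}(e-\Delta)$, where $\alpha+\beta=2$ and $0<\beta\le1$. We prove global regularity for all data when $p+q<2+\beta$, with $p\le1$ if $\beta=1$. In particular, with ordinary viscosity, the resistivity may be weakened by any power of the logarithm less than $3$. For pure powers at distance $\varepsilon$ below the line $\alpha+\beta=2$, we obtain global solutions for data whose admissible size grows polynomially in $1/\varepsilon$. The main new ingredient is an oscillation estimate for the magnetic potential.

## 1. Introduction

We consider, on $\mathbb R^2$,

$$
\begin{aligned}
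\partial_tu+u\cdot\nabla u+\nabla\pi+M_1u&=b\cdot\nabla b,\\
\partial_tb+u\cdot\nabla b+M_2b&=b\cdot\nabla u,\qquad \nabla\cdot u=\nabla\cdot b=0.
\end{aligned}\tag{1}
$$

Here $M_i$ is a Fourier multiplier whose symbol $m_i\ge0$ is even, continuous and of polynomial growth. Write $z=(u,b)$. The initial datum $z_0$ is always divergence free and in $H^s$, $s>2$. We call the solution *global* if it belongs to $C([0,\infty);H^s)$.

### Known results

Let $m_1=|\xi|^{2\alpha}$ and $m_2=|\xi|^{2\beta}$. Tran, Yu and Zhai [14] proved global regularity in three cases:

- $\alpha\ge\frac12$, $\beta\ge1$;
- $0\le\alpha<\frac12$, $2\alpha+\beta>2$;
- $\alpha\ge2$, $\beta=0$.

It is now also known for $\alpha=0$, $\beta>1$ (Cao–Wu–Yuan [2], Jiu–Zhao [8]) and for $\alpha>0$, $\beta=1$ (Fan et al. [7]). When $0<\beta<1$, the best known condition is Wu's $\alpha+\beta\ge2$ [16]. Below this line the energy is supercritical, and the problem for general data is open; see [6].

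Progress past the line is therefore measured with the symbols

$$
m_1=\frac{|\xi|^{2\alpha}}{\log^p(e+|\xi|^2)},\qquad m_2=\frac{|\xi|^{2\beta}}{\log^q(e+|\xi|^2)},\qquad \alpha+\beta=2,\quad p,q\ge0.\tag{2}
$$

The best results known to us are the following.

- Wu [16], following Tao [13], treats $m_1\ge|\xi|^{2\alpha}/g_1$ and $m_2\ge|\xi|^{2\beta}/g_2$, for $0<\beta\le1$, when $\int^\infty\frac{dr}{r(g_1+g_2)^2}=\infty$. In (2), this means $p,q\le\frac12$.
- For hyperdissipative Navier–Stokes, Barbato, Morandin and Romito [1] weakened Tao's condition to $\int^\infty\frac{dr}{rg}=\infty$. Yamazaki [18] improved Wu's theorem on the torus along these lines. The condition of [1], applied to $g_1+g_2$, gives $p,q\le1$. (We have not been able to consult [18] directly.)
- Deng, Ye, Yuan and Zhao [6] allow $\beta=1$ and $q\le\frac12$, with any positive power of the Laplacian as viscosity. They ask whether $q>\frac12$ is possible.
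- For $\beta=0$ with no resistivity, $p\le1$ is allowed [15, 17].

### New results

**Theorem 1.** *Let $0<\beta\le1$, and let $m_1,m_2$ be given by (2). Assume*

$$p+q<2+\beta,$$

*and, if $\beta=1$, also $p\le1$. Then the solution of (1) is global for every $z_0\in H^s$, $s>2$.*

For each $0<\beta\le1$, this range strictly contains the square $p,q\le1$, and even the part of the triangle $p+q\le2$ with $p\le 1$. For $\beta<1$ it contains the whole triangle. With ordinary viscosity $M_1=-\Delta$, it allows

$$M_2=\frac{-\Delta}{\log^q(e-\Delta)}\qquad\text{for every }q<3.$$

This answers the question of [6] for ordinary viscosity.

The proof also applies to pure powers below the line.

**Theorem 2.** *Fix $0<\beta\le1$ and $0<\eta<1$. There are $c,\varepsilon_0>0$ such that the following holds for $0<\varepsilon\le\varepsilon_0$. Let $m_1=|\xi|^{2\tilde\alpha}$ and $m_2=|\xi|^{2\tilde\beta}$, where*

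$$\tilde\alpha\ge2-\beta-\varepsilon,\qquad \beta-\varepsilon\le\tilde\beta\le\beta.$$

*Then the solution is global whenever $\|z_0\|_{H^1}\le2^{1/(30\varepsilon)}$ and*

$$
\|z_0\|_2\le\begin{cases}\varepsilon^{-1-\beta/2+\eta},&\beta<1,\\ c\,\varepsilon^{-1},&\beta=1.\end{cases}
$$

Thus every bounded set of data has global solutions for an open set of exponents with $\tilde\alpha+\tilde\beta<2$ and $\tilde\beta<1$. Colombo and Haffter [4] proved a result of this type for hyperdissipative Navier–Stokes.

We do not prove regularity for all data at a fixed pair of pure powers below the line. We also do not treat the open case $(\alpha,\beta)=(0,1)$.

### Method

We use a weighted energy whose weight changes by a bounded factor over $K$ dyadic scales. Since the nonlinearity conserves the unweighted energy, the nonlinear terms gain a factor $K^{-1}$. This is in the spirit of the energy bookkeeping in [1], and by itself gives $p+q<2$.

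The additional gain comes from the scalar drift–diffusion equation for the magnetic potential. We show that an oscillation of the potential at a small scale must be paid for at about $K$ larger scales, either by magnetic energy present now or by energy recently dissipated. The oscillation is therefore $O(K^{-1/2}\log K)$.

This is a dynamical analogue of Lebesgue's oscillation lemma for monotone $H^1$ functions in the plane. A logarithmic modulus for time-independent planar drifts appears in [12]. We also use Nash's smoothing argument [10] and energy flux estimates of the kind found in [3, 5].

## 2. A quantitative criterion

A *Lévy exponent* is a real function $\psi$ such that $\mathbb Ee^{i\xi\cdot L_t}=e^{-t\psi(\xi)}$ for a symmetric Lévy process $L$. If $\Psi$ is a Bernstein function with $\Psi(0)=0$, then $\Psi(|\xi|^2)$ is a Lévy exponent, by subordination of Brownian motion [11]. In particular, $|\xi|^{2\beta}$ is one for $0<\beta\le1$.

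Fix $0<\theta<\beta\le1$, and put

$$\alpha=2-\beta,\qquad\gamma=\frac2{1-\theta}.$$

A *profile* is a locally Lipschitz function $\varphi:[0,\infty)\to[1,\infty)$ such that

$$\varphi=1\text{ on }[0,1],\qquad0\le\varphi'\le\gamma\varphi,\qquad\inf_{x\ge0}2^{-\gamma x}\varphi(x)>0.$$

The *standard profile* is $e^{\gamma(x-1)_+}$. Given a positive integer $K$, define

$$w_n=\varphi(n/K),\qquad w_{-1}=1,\qquad\rho_k=\sum_{n=0}^k4^n\Big(\frac1{w_n}-\frac1{w_{n+1}}\Big).$$

**Proposition 3.** *There is an absolute constant $c_*>0$ with the following property. Fix $\beta,\theta$, a profile $\varphi$, and $C_0\ge1$. Let $K\ge K_0(\beta,\theta,\varphi,C_0)$ be a multiple of $4$. Let $\nu,\mu\in(0,1]$ and $A\ge1$, and assume:*

**(H1)** *$m_1\ge\nu|\xi|^{2\alpha-1/K}$ and $m_2\ge\mu|\xi|^{2\beta-1/K}$ for $|\xi|\ge1$.*

**(H2)** *$m_2\le C_0(\mu|\xi|^{2\beta}+2^{\beta K/4})$. Moreover $m_2=\psi+\hat\sigma$, where $\psi$ is a Lévy exponent and $\sigma$ is a signed measure of total variation at most $C_0$.*

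**(H3)** *$A\le\sqrt{\nu\mu}\,K^{1+\theta/2}/\log K$.*

**(H4)** *$A\rho_k\le c_*m_1(\xi)$ whenever $k\ge K$ and $2^{k-4}\le|\xi|\le2^{k+1}$.*

*If $\|z_0\|_2\le A$ and $\|z_0\|_{H^1}\le2^{K/10}$, then the solution is global.*

Note that (H3) implies

$$A\le K^2,\qquad\nu,\mu\ge K^{-3}.\tag{3}$$

If $\beta<1$, then (H4) is automatic for large $K$. This follows from $\rho_k\le4^k$, $\alpha>1$, (H1) and (3).

### Proof of Theorem 1

Choose $\theta\in(0,\beta)$ with $p+q<2+\theta$, and let $A=1+\|z_0\|_2$. For $r\ge0$ and $|\xi|\ge1$,

$$\log^r(e+|\xi|^2)\le C_rK^r|\xi|^{1/K}.$$

Thus (H1) holds with $\nu=cK^{-p}$ and $\mu=cK^{-q}$. Condition (H3) and the bound on $\|z_0\|_{H^1}$ hold for large $K$. The upper bound in (H2) follows by treating $|\xi|\le2^{K/8}$ and $|\xi|>2^{K/8}$ separately.

The decomposition in (H2) is trivial if $q=0$. If $q>0$, write

$$m_2(\xi)=\frac1{\Gamma(q)}\int_0^\infty\Psi_t(|\xi|^2)\,t^{q-1}dt,\qquad\Psi_t(\lambda)=\lambda^\beta(e+\lambda)^{-t}.$$

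For $0<t<\beta$ and $\operatorname{Im}\lambda>0$,

$$\arg\Psi_t(\lambda)=\beta\arg\lambda-t\arg(e+\lambda)\in(0,\pi).$$

A nonnegative function on $(0,\infty)$ that extends holomorphically to $\mathbb C\setminus(-\infty,0]$ and preserves the upper half-plane is a Bernstein function [11, Theorem 6.2]. Hence the integral over $0<t<\beta$ is a Lévy exponent.

For $t\ge\beta$, write

$$\Psi_t(|\xi|^2)=\Big(1-\frac e{e+|\xi|^2}\Big)^\beta(e+|\xi|^2)^{\beta-t}.$$

Every nonnegative power of $e/(e+|\xi|^2)$ is the Fourier transform of a probability measure. The absolute values of the Taylor coefficients of $(1-x)^\beta$ sum to $2$. So $\Psi_t(|\xi|^2)$ is the Fourier transform of a measure of total variation at most $2e^{\beta-t}$. Integrating in $t$ proves (H2), with $C_0$ independent of $K$.

If $\beta<1$, apply Proposition 3 with the standard profile.

If $\beta=1$, let $0<\delta<1$, and set $\varphi(x)=(1-\delta\log x)^{-1}$ on $[1,x_0]$. Here $x_0$ is the first point at which $\delta\varphi(x)=\gamma x$. It exists because $(1-\delta\log x)^{-1}$ blows up at a finite $x$. For $x\ge x_0$, set $\varphi(x)=\varphi(x_0)e^{\gamma(x-x_0)}$.

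This is a profile, and $\varphi'/\varphi^2\le\delta/x$ for $x\ge1$. Therefore

$$\rho_k\le\delta\sum_{n=1}^k\frac{4^n}n\le C\delta\frac{4^k}k.$$

Since $p\le1$, we have $m_1\ge c\,4^k/k$ in the range of (H4). Both constants are absolute. So (H4) holds for all $K$ if $\delta$ is a small multiple of $1/A$. Fix this $\delta$, and then take $K$ large. ∎

### Proof of Theorem 2

Let $K$ be the largest multiple of $4$ not exceeding $1/(2\varepsilon)$. For small $\varepsilon$ we have $K\ge1/(3\varepsilon)$, so $\|z_0\|_{H^1}\le2^{K/10}$. Conditions (H1) and (H2) hold with $\nu=\mu=C_0=1$ and $\sigma=0$. Use the standard profile.

If $\beta<1$, take $A=\varepsilon^{-1-\beta/2+\eta}$ and choose $\theta\in(0,\beta)$ with $\theta>\beta-2\eta$. Then (H3) holds for small $\varepsilon$.

If $\beta=1$, take $\theta=\frac12$ and $A=c/\varepsilon$. Again (H3) holds. Moreover,

$$\frac1{w_n}-\frac1{w_{n+1}}\le CK^{-1}2^{-n/K},\qquad\text{so}\qquad\rho_k\le CK^{-1}2^{(2-1/K)k}.$$

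This gives (H4) if $c$ is small. ∎

The rest of the paper proves Proposition 3.

## 3. Energy flux

Let $\chi$ be smooth, radial and nonincreasing, with $\chi=1$ for $|\xi|\le1$ and $\chi=0$ for $|\xi|\ge2$. Set

$$P_n=\chi(2^{-n}D),\qquad Q_n=1-P_n,\qquad\Delta_0=P_0,\qquad\Delta_k=P_k-P_{k-1}\quad(k\ge1).$$

Subscripts on $u$ and $b$ will always denote dyadic norms:

$$u_k=\|\Delta_ku\|_2,\qquad b_k=\|\Delta_kb\|_2,\qquad y_k=b_k^{1-\theta}\big(2^{-k}\|\Delta_kb\|_\infty\big)^\theta.$$

By Bernstein's inequality, $2^{-k}\|\Delta_kb\|_\infty\le Cy_k$ and $y_k\le Cb_k$.

For divergence-free $f$, define

$$\mathcal B_n(f,g,h)=\langle f\cdot\nabla g,Q_nh\rangle+\langle f\cdot\nabla h,Q_ng\rangle.$$

Smooth solutions of (1) satisfy

$$\frac12\frac d{dt}\langle Q_nz,z\rangle+\langle Q_nM_1u,u\rangle+\langle Q_nM_2b,b\rangle=\Pi_n,\tag{4}$$

where

$$\Pi_n=-\tfrac12\mathcal B_n(u,u,u)-\tfrac12\mathcal B_n(u,b,b)+\mathcal B_n(b,b,u).$$

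**Lemma 4.** *Let $c_n\ge0$ grow at most exponentially. Put $c_{-1}=0$ and $C_{l,k}=\sum_{n=l-1}^kc_n$. For divergence-free $u,b\in H^\infty$ and any $0\le\theta<1$,*

$$\sum_{n\ge0}c_n|\Pi_n|\le C(N_1+N_2+N_3),$$

*where $C$ is absolute and*

$$
\begin{aligned}
N_1&=\sum C_{l,k}\,4^l\,u_lu_ju_k,\\
N_2&=\sum C_{l,k}\,4^l\,y_l\,(u_jb_k+b_ju_k),\\
N_3&=\sum C_{l,k}\,2^{(2-\theta)l+\theta k}\,u_lb_jy_k.
\end{aligned}
$$

*Each sum is over $0\le l\le j\le k\le j+3$.*

*Proof.* Let $\kappa_n$ be the kernel of $P_n$. Integration by parts gives

$$
\begin{aligned}
\mathcal B_n(f,g,h)&=\langle f\cdot\nabla g,Q_nh\rangle-\langle f\cdot\nabla Q_ng,h\rangle\\
&=\langle f\cdot\nabla P_nh,g\rangle+\langle f\cdot\nabla P_ng,h\rangle\\
&=\iint\nabla\kappa_n(x-x')\cdot\big(f(x)-f(x')\big)\;g(x)\cdot h(x')\,dx\,dx'.
\end{aligned}
$$

The form is symmetric in $g,h$, and $\int|x||\nabla\kappa_n|\,dx$ is independent of $n$. So the first and third lines bound $\mathcal B_n$ by any Hölder product of the three norms, with the derivative on whichever argument we choose.

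Decompose the arguments into dyadic blocks, and order their indices as $l\le j\le k$. By Fourier support, the term vanishes unless $k\le j+3$. It also vanishes if $Q_n$ annihilates both $g$ and $h$, or if $P_n$ does. Hence only $l-1\le n\le k$ contributes.

Put the derivative on the block with index $l$, which gives a factor $2^l$. If all three blocks come from $u$, or if the lowest comes from $b$, use $L^\infty\times L^2\times L^2$. This gives $N_1$ and $N_2$.

In the remaining case, the lowest block comes from $u$ and the other two from $b$. Use $L^{2/\theta}\times L^2\times L^{2/(1-\theta)}$, together with

$$\|\Delta_lu\|_{2/\theta}\le C2^{(1-\theta)l}u_l,\qquad\|\Delta_kb\|_{2/(1-\theta)}\le2^{\theta k}y_k.$$

This gives $N_3$. ∎

## 4. The weighted energy

Assume the hypotheses of Proposition 3. Constants in $\lesssim$, and the exponent in $K^C$, may depend on $\beta,\theta,\varphi,C_0$. They do not depend on $K,A,\nu,\mu$ or time. We enlarge $K_0$ as needed. Write

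$$\alpha'=\alpha-\frac1{2K},\qquad\beta'=\beta-\frac1{2K}\ge\frac\beta2.$$

The standard energy method (as in [9, Chapter 3]) gives a unique maximal solution $z\in C([0,T^*);H^s)$. It continues as long as its $H^s$ norm stays bounded. By (H1), it is smooth in time with values in $H^\infty$ for $t>0$.

Restarting at a small positive time, we may assume this smoothness up to $t=0$, with $\|z_0\|_{H^1}\le2^{1+K/10}$. The energy identity gives

$$\|z(t)\|_2^2+2\int_0^tf^2\le A^2,\qquad f(t):=\|M_2^{1/2}b(t)\|_2.\tag{5}$$

We have $w_n=1$ for $n\le K$, and

$$w_n\le w_{n+1}\le e^{\gamma/K}w_n\le2w_n,\qquad w_n\gtrsim2^{\gamma n/K}.\tag{6}$$

Set $c_n=w_{n+1}^2-w_n^2$ and

$$W(\xi)=1+\sum_{n\ge0}c_n\big(1-\chi(2^{-n}\xi)\big).$$

On the Fourier support of $\Delta_k$ we have $w_{k-1}^2\le W\le w_{k+1}^2$. Also $W\le1+4^{1-K}|\xi|^2$. Define

$$\mathcal E=\langle W(D)z,z\rangle,\qquad\mathcal D=\langle W(D)M_1u,u\rangle+\langle W(D)M_2b,b\rangle.$$

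Then $\mathcal E(0)\le2A^2$. By (4) and the energy identity,

$$\tfrac12\mathcal E'+\mathcal D=\sum_nc_n\Pi_n.\tag{7}$$

For $k\ge1$, put $U_k=\nu^{1/2}w_k2^{\alpha'k}u_k$ and $V_k=\mu^{1/2}w_k2^{\beta'k}b_k$. By (H1),

$$\sum_{k\ge1}(U_k^2+V_k^2)\lesssim\mathcal D.\tag{8}$$

We make the bootstrap assumption

$$\mathcal E(t)+\int_0^t\mathcal D\le4A^2\qquad(0\le t\le T_1),\tag{9}$$

where $T_1<T^*$. It implies, with an absolute constant,

$$u_k+b_k\le CA/w_k.\tag{10}$$

## 5. Oscillation of the magnetic potential

Bernstein's inequality and (5) give $2^{-k}\|\Delta_kb\|_\infty\lesssim A$. The next lemma gains almost a factor $K^{1/2}$.

**Lemma 5.** *Under (9), for all $T\le T_1$ and $k\ge K/2$,*

$$2^{-k}\|\Delta_kb(T)\|_\infty\lesssim A\,K^{-1/2}\log K.$$

*Proof.* Let $a=\Delta^{-1}Q_0\nabla^\perp\cdot b$, so that $a\in H^\infty$ and $\nabla^\perp a=Q_0b$. We will prove

$$|a(T,x)-a(T,x')|\lesssim AK^{-1/2}\log K\qquad\text{if }|x-x'|\le2^{-K/2}.\tag{11}$$

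This suffices. Indeed, for $k\ge2$ there is a fixed mean-zero Schwartz function $\vartheta$ such that

$$2^{-k}\Delta_kb(x)=\int\vartheta(h)\big(a(x-2^{-k}h)-a(x)\big)\,dh.$$

For $k\ge K/2$, the increment is at most $1+|h|$ times the bound in (11).

Fix $x,x'$ as in (11). For integers $n\ge K/4$, define

$$\tau_n=\mu^{-1}4^{-\beta n}\le K^34^{-\beta n}\le1.$$

**Step 1. The equation and crude bounds.** Since $u\cdot\nabla b-b\cdot\nabla u=\nabla^\perp(u^\perp\cdot b)$, we have

$$\partial_ta+u\cdot\nabla a+M_2a=F,\qquad F=P_0(u^\perp\cdot b)-u^\perp\cdot P_0b.\tag{12}$$

Let $g(t)=\sum_{k\ge0}2^{\alpha k}u_k$. Since $\alpha=2-\beta\ge1$, Bernstein's inequality gives, for all points $X\ne X'$,

$$\|u\|_\infty\lesssim g,\qquad|u(X)-u(X')|\lesssim g\,|X-X'|^{1-\beta}.\tag{13}$$

By (6), (8) and Cauchy–Schwarz, $g\lesssim A+(K\mathcal D/\nu)^{1/2}$. Also $\|F\|_\infty\lesssim Ag$. By (6) and (10), $\|a\|_\infty\lesssim\sum_kb_k\lesssim AK$.

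Consequently, by (3) and (9), every interval $I\subset[0,T_1]$ with $|I|\le1$ satisfies

$$\int_I\big(g+\|F\|_\infty+\|\sigma*a\|_\infty\big)\,dt\le K^C|I|^{1/2}.\tag{14}$$

**Step 2. Backward with diffusion, forward without it.** Let $0\le\tau\le\min(T,1)$, and let $L$ be the Lévy process with exponent $\psi$. Since $u$ is bounded and Lipschitz, we can solve pathwise

$$X_r^x=x-\int_0^ru(T-r',X_{r'}^x)\,dr'+L_r,\qquad0\le r\le\tau.$$

We use the same $L$ for $x$ and $x'$. Itô's formula and (12) give

$$a(T,x)=\mathbb E\,a(T-\tau,X_\tau^x)+\mathbb E\int_0^\tau(F-\sigma*a)(T-r,X_r^x)\,dr.\tag{15}$$

Let $\Phi_t$ be the flow of $u$ with $\Phi_{T-\tau}=\mathrm{id}$. It preserves Lebesgue measure. Put $Y_t^x=\Phi_t(X_\tau^x)$ for $T-\tau\le t\le T$. Along this path, $\frac d{dt}a(t,Y_t^x)=(F-M_2a)(t,Y_t^x)$. Together with (14) and (15), this gives

$$\big|a(T,x)-\mathbb E\,a(T,Y_T^x)\big|\le K^C\tau^{1/2}+\int_{T-\tau}^T\mathbb E\,|M_2a(t,Y_t^x)|\,dt.\tag{16}$$

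The noise cancels in $X^x-X^{x'}$. By (13), on both the backward and the forward path, the separation $d$ satisfies $|d'|\lesssim g\,d^{1-\beta}$. So $d^\beta$ increases by at most $K^C\tau^{1/2}$. If $K/4\le n\le K/2$ and $\tau\le\tau_n$, it follows that, almost surely,

$$|X_\tau^x-X_\tau^{x'}|+|Y_T^x-Y_T^{x'}|\le K^C2^{-n}.\tag{17}$$

**Step 3. Short times.** Suppose $T\le\tau_{K/4}$, and take $\tau=T$. We have

$$[a(0)]_{C^{1/2}}\lesssim\|z_0\|_{H^1}\lesssim2^{K/10}.$$

By (14), (15) and (17) with $n=K/4$,

$$|a(T,x)-a(T,x')|\le K^C\big(2^{K/10-K/8}+2^{-\beta K/4}\big).$$

This implies (11).

From now on, assume $T>\tau_{K/4}$. For each integer $n\in[K/4,K/2]$, we use Step 2 with $\tau=\tau_n$.

**Step 4. The random points are spread over scale $2^{-n}$.** We claim that, for bounded continuous $h\in L^2$,

$$\mathbb E\,|h(Y_t^x)|\lesssim2^n\|h\|_2\qquad(T-\tau_n\le t\le T).\tag{18}$$

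The map $Sh(x)=\mathbb Eh(X_\tau^x)$ is the solution operator of $\partial_t+u\cdot\nabla+\psi(D)$ from time $T-\tau$ to time $T$. It is a contraction on $L^\infty$. Its adjoint is a contraction on $L^1$, and is the solution operator of the same equation with the time-reversed drift.

Let $v$ solve the adjoint equation with $\|v(0)\|_1\le1$. The drift is divergence free, and $\psi\ge\mu|\xi|^{2\beta'}-1-C_0$. Nash's inequality

$$\|v\|_2^{2+2\beta'}\lesssim\|v\|_{\dot H^{\beta'}}^2\|v\|_1^{2\beta'}$$

therefore gives

$$\frac d{dr}\|v\|_2^2\le-c\mu\|v\|_2^{2+2\beta'}+C\|v\|_2^2.$$

Integrating up to time $\tau_n\le1$ and using duality,

$$\|S\|_{L^2\to L^\infty}\lesssim(\mu\tau_n)^{-1/(2\beta')}=2^{n\beta/\beta'}\lesssim2^n.$$

The last inequality uses $n\le K$. Apply this to $|h|\circ\Phi_t$, whose $L^2$ norm is $\|h\|_2$. This proves (18).

**Step 5. The error in (16) is controlled by recent dissipation.** We have $|\hat a|\le\mathbf 1_{|\xi|\ge1}|\hat b|/|\xi|$. By (18) and Cauchy–Schwarz,

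$$
\begin{aligned}
\mathbb E\,|M_2a(t,Y_t^x)|&\lesssim\|P_nM_2a\|_\infty+2^n\|Q_nM_2a\|_2\\
&\lesssim\Bigg[\Big(\int_{1\le|\xi|\le2^{n+1}}\frac{m_2}{|\xi|^2}\,d\xi\Big)^{1/2}+2^n\sup_{|\xi|\ge2^n}\frac{m_2^{1/2}}{|\xi|}\Bigg]f(t)\\
&\lesssim\big(\mu4^{\beta n}+K2^{\beta K/4}\big)^{1/2}f(t)\\
&\lesssim\tau_n^{-1/2}f(t).
\end{aligned}
$$

The third line uses (H2) and $\beta\le1$. The fourth uses $\mu4^{\beta n}\ge K^{-3}2^{\beta K/2}$. Thus the integral in (16) is bounded by a constant times

$$e_n:=\tau_n^{-1/2}\int_{T-\tau_n}^Tf\,dt.$$

Let $f_j$ be the $L^2$ norm of $f$ on $[T-\tau_j,T-\tau_{j+1}]$. Then $e_n\le\sum_{j\ge n}2^{-\beta(j-n)}f_j$. These intervals do not overlap, so Young's inequality and (5) give

$$\sum_ne_n^2\lesssim A^2.\tag{19}$$

**Step 6. The main term is controlled by the present energy.** At time $T$,

$$\|\nabla\Delta_ka\|_\infty\lesssim2^kb_k,\qquad\|\Delta_ka\|_\infty\lesssim b_k,\qquad\|\Delta_ka\|_2\lesssim2^{-k}b_k.$$

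Combine the first bound with (17), and the third with (18). This yields

$$\mathbb E\,\big|\Delta_ka(T,Y_T^x)-\Delta_ka(T,Y_T^{x'})\big|\lesssim\omega_{k-n}\,b_k(T),\qquad\omega_i:=\min(K^C2^i,\,1,\,2^{-i}).$$

We have $\sum_{i\in\mathbb Z}\omega_i\lesssim\log K$. By Young's inequality and (5), the numbers $d_n=\sum_k\omega_{k-n}b_k(T)$ satisfy

$$\sum_nd_n^2\lesssim A^2\log^2K.\tag{20}$$

**Step 7. Averaging over scales.** Apply (16) at $x$ and at $x'$. For every integer $n\in[K/4,K/2]$, we obtain

$$|a(T,x)-a(T,x')|\lesssim d_n+e_n+K^C2^{-\beta n}.$$

The left side does not depend on $n$. Square and sum over these $n$. By (19) and (20),

$$K\,|a(T,x)-a(T,x')|^2\lesssim A^2\log^2K.$$

This is (11). ∎

## 6. Proof of Proposition 3

### Closing the bootstrap

We apply Lemma 4 to (7) on $[0,T_1]$. Here $C_{l,k}=w_{k+1}^2-w_{l-1}^2$. This vanishes for $k<K$, so only $k\ge K$ occurs below.

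**The term $N_1$.** We have

$$C_{l,k}\le2w_{k+1}^2\,w_{l-1}\sum_{n=l-1}^k\Big(\frac1{w_n}-\frac1{w_{n+1}}\Big).$$

Using (10) and exchanging the sums in $l$ and $n$,

$$\sum_{l\le k}C_{l,k}4^lu_l\le CAw_k^2\rho_k.$$

Hence (H4) gives

$$N_1\le C\sum_{k\ge K}A\rho_kw_k^2\sum_{j=k-3}^ku_j^2\le Cc_*\mathcal D.$$

All constants here are absolute. Fix $c_*$ so that $N_1$ contributes at most $\mathcal D/4$ to the right side of (7).

**Preparation for $N_2$ and $N_3$.** By (6),

$$C_{l,k}\lesssim K^{-1}(k-l+2)\,w_k^2.\tag{21}$$

Recall that $\gamma(1-\theta)=2$. Lemma 5, (6), (10) and (H3) show that, for $i\ge K/2$,

$$y_i\lesssim A\,(K^{-1/2}\log K)^\theta\,2^{-2i/K}\le\delta_K\,K\sqrt{\nu\mu}\;2^{-2i/K},\tag{22}$$

where $\delta_K=(\log K)^{\theta-1}\to0$.

**The term $N_2$.** Since $\alpha'+\beta'=2-1/K$ and $0\le k-j\le3$,

$$w_k^2(u_jb_k+b_ju_k)\lesssim(\nu\mu)^{-1/2}\,4^{-k}\,2^{k/K}\,(U_jV_k+V_jU_k).$$

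If $l\ge k/2$, then (21) and (22) bound the summand by a constant times

$$\delta_K\,(k-l+2)\,4^{-(k-l)}\,(U_jV_k+V_jU_k).$$

If $l<k/2$, use $y_l\lesssim A$ and (3). The sum over these $l$ is at most

$$K^C\,k\,2^{-k+k/K}\,(U_jV_k+V_jU_k).$$

This coefficient is at most $\delta_K$ for all $k\ge K\ge K_0$. By (8), $N_2\lesssim\delta_K\mathcal D$.

**The term $N_3$.** For $l\ge1$,

$$w_k^2u_lb_j\lesssim\frac{w_k}{w_l}\,(\nu\mu)^{-1/2}\,2^{-\alpha l-\beta k}\,2^{k/K}\,U_lV_j.$$

For large $K$, (6) gives $w_k/w_l\le2^{(\beta-\theta)(k-l)/2}$. Moreover,

$$(2-\theta)l+\theta k-\alpha l-\beta k=-(\beta-\theta)(k-l).$$

By (21), and (22) with $i=k$, the summand is bounded by a constant times

$$\delta_K\,(k-l+2)\,2^{-(\beta-\theta)(k-l)/2}\,U_lV_j.$$

Since $\theta<\beta$, Young's inequality and (8) bound the sum of these terms by $C\delta_K\mathcal D$.

For $l=0$, use $u_l\lesssim A$ and $y_k\lesssim b_k$. The summand is at most

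$$K^C\,k\,2^{(\theta-2\beta')k}\,V_jV_k\le\delta_KV_jV_k.$$

Thus $N_3\lesssim\delta_K\mathcal D$.

For $K_0$ large, the right side of (7) is therefore at most $\mathcal D/2$. Hence $\mathcal E'+\mathcal D\le0$, and (9) improves to

$$\mathcal E(t)+\int_0^t\mathcal D\le2A^2.\tag{23}$$

By continuity, (23) holds on all of $[0,T^*)$.

### Continuation

From here on, constants may depend on all the parameters. Suppose $T^*<\infty$. Since $w_k\gtrsim2^{2k/K}$, estimates (5), (8) and (23) give

$$u\in L^2\big(0,T^*;H^{\alpha+3/(2K)}\big),\qquad b\in L^2\big(0,T^*;H^{\beta+3/(2K)}\big).$$

As $2-\beta'=\alpha+\frac1{2K}$ and $2-\alpha'=\beta+\frac1{2K}$, the function

$$G(t)=\|u\|_{H^{2-\beta'}}+\|b\|_{H^{2-\alpha'}}$$

belongs to $L^2(0,T^*)$. Furthermore,

$$\sum_{l\le k}4^lu_l\lesssim2^{\beta'k}G\le2^{\alpha'k}G,\qquad\sum_{l\le k}4^lb_l\lesssim2^{\alpha'k}G.\tag{24}$$

The quantity

$$\mathcal E_s=\|z\|_2^2+\sum_{n\ge0}4^{sn}\langle Q_nz,z\rangle$$

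is comparable to $\|z\|_{H^s}^2$. Put $Z=\|u\|_{H^{s+\alpha'}}+\|b\|_{H^{s+\beta'}}$.

Apply Lemma 4 with $c_n=4^{sn}$ and $\theta=0$, so that $y_k=b_k$ and $C_{l,k}\lesssim4^{sk}$. By (24), each $N_i$ is at most $CG\,\mathcal E_s^{1/2}Z$. Then (4) and (H1) give

$$\mathcal E_s'+cZ^2\le C\mathcal E_s+CG\,\mathcal E_s^{1/2}Z.$$

Hence $\mathcal E_s'\le C(1+G^2)\mathcal E_s$. By Gronwall's inequality, $\|z\|_{H^s}$ stays bounded on $[0,T^*)$, which contradicts maximality. This proves Proposition 3, and with it Theorems 1 and 2. ∎

## References

1. D. Barbato, F. Morandin, M. Romito, *Global regularity for a slightly supercritical hyperdissipative Navier–Stokes system*, Anal. PDE 7 (2014); arXiv:1407.6734.
2. C. Cao, J. Wu, B. Yuan, *The 2D incompressible magnetohydrodynamics equations with only magnetic diffusion*, SIAM J. Math. Anal. 46 (2014); arXiv:1306.3629.
3. A. Cheskidov, P. Constantin, S. Friedlander, R. Shvydkoy, *Energy conservation and Onsager's conjecture for the Euler equations*, Nonlinearity 21 (2008).
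4. M. Colombo, S. Haffter, *Global regularity for the hyperdissipative Navier–Stokes equation below the critical order*, arXiv:1911.02600.
5. P. Constantin, W. E, E. Titi, *Onsager's conjecture on the energy conservation for solutions of Euler's equation*, Comm. Math. Phys. 165 (1994).
6. C. Deng, Z. Ye, B. Yuan, J. Zhao, *Global regularity of 2D generalized incompressible magnetohydrodynamic equations*, arXiv:2206.12666.
7. J. Fan, H. Malaikah, S. Monaquel, G. Nakamura, Y. Zhou, *Global Cauchy problem of 2D generalized MHD equations*, Monatsh. Math. 175 (2014).
8. Q. Jiu, J. Zhao, *Global regularity of 2D generalized MHD equations with magnetic diffusion*, Z. Angew. Math. Phys. 66 (2015); arXiv:1309.5819.
9. A. Majda, A. Bertozzi, *Vorticity and Incompressible Flow*, Cambridge University Press, 2002.
10. J. Nash, *Continuity of solutions of parabolic and elliptic equations*, Amer. J. Math. 80 (1958).
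11. R. Schilling, R. Song, Z. Vondraček, *Bernstein Functions*, 2nd ed., De Gruyter, 2012.
12. L. Silvestre, V. Vicol, A. Zlatoš, *On the loss of continuity for super-critical drift-diffusion equations*, Arch. Ration. Mech. Anal. 207 (2013).
13. T. Tao, *Global regularity for a logarithmically supercritical hyperdissipative Navier–Stokes equation*, Anal. PDE 2 (2009); arXiv:0906.3070.
14. C. V. Tran, X. Yu, Z. Zhai, *On global regularity of 2D generalized magnetohydrodynamic equations*, J. Differential Equations 254 (2013); arXiv:1302.6633.
15. C. V. Tran, X. Yu, Z. Zhai, *Note on solution regularity of the generalized magnetohydrodynamic equations with partial dissipation*, arXiv:1302.7050.
16. J. Wu, *Global regularity for a class of generalized magnetohydrodynamic equations*, J. Math. Fluid Mech. 13 (2011).
17. K. Yamazaki, *Global regularity of logarithmically supercritical MHD system with zero diffusivity*, arXiv:1306.2760.
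18. K. Yamazaki, *Global regularity of logarithmically supercritical MHD system with improved logarithmic powers*, Dyn. Partial Differ. Equ. 15 (2018).
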